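# Distributed Lower Bounds for Minimum Degree Biconnected Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *minimum degree biconnected subgraph* (MDBS) problem asks for a spanning subgraph that survives the failure of any one node and whose maximum degree $d$ is as small as possible. It is the fault-tolerant version of the minimum degree spanning tree problem. We show that additive approximations for MDBS cannot be computed in $\tilde O(D+\sqrt n)$ rounds of the CONGEST model, where $D$ is the network diameter. Our first result is that, for $D=\Theta(\sqrt n)$, finding a solution of degree $d+O(\log n)$ takes $\tilde\Omega(n^{7/13})$ rounds. A polynomial gap remains for degree $d+d^{1/2-\delta}$, for every $\delta>0$. Our second result gives a polynomial gap for every diameter $n^\gamma$ with $9/20<\gamma<1$. The bounds are unconditional and hold for randomized algorithms. The corresponding question for spanning trees remains open.

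## 1 Introduction & Related Work

We prove two lower bounds for the distributed construction of low-degree backbones that tolerate a node failure. A graph is *biconnected* if it has at least three vertices and stays connected after the removal of any one of them. In the MDBS problem, the network $G=(V,E)$ is biconnected, and the nodes must select a biconnected spanning subgraph of small maximum degree. We write $d$ for the optimal degree. An algorithm has *additive error* $\kappa$ if its output has degree at most $d+\kappa$.

For spanning trees, Fürer and Raghavachari [8] achieve additive error 1 sequentially. Dinitz, Halldórsson and Newport [6] asked whether distributed low-degree trees can be built about as fast as a minimum spanning tree, that is, in $\tilde O(D+\sqrt n)$ rounds. They reached this running time with degree $O(d+\log n)$. The natural goal is to combine this running time with a purely additive error. We show that the combination is impossible once the backbone must tolerate a single failure.

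We do not settle the question for trees. Section 4 explains which step of our proof needs biconnectivity.

**Model.** We use the CONGEST model. The $n$ nodes communicate in synchronous rounds, and each edge carries $O(\log n)$ bits per round in each direction. The input graph is the network itself, and each node must learn which of its edges are selected. Algorithms may use shared randomness and unbounded local computation, and must succeed with probability at least $2/3$. Logarithms are base 2, and $[k]=\{1,\dots,k\}$.

**Background.** A minimum spanning tree can be computed in $\tilde O(D+\sqrt n)$ rounds [12], and this is tight even for approximations [5, 15]. The distributed study of minimum degree spanning trees in [6] continued in [7]. Faster sequential algorithms with guarantees at or near that of [8] appeared recently [3, 4].

For biconnected subgraphs, Khandekar, Kortsarz and Nutov [11] give a sequential algorithm with degree $6d+6$. Fukunaga, Nutov and Ravi [9] treat higher connectivity. Solving MDBS exactly includes finding a Hamiltonian cycle, for which nearly quadratic CONGEST lower bounds are known [2]. Such bounds depend on a single unit of degree, so they do not apply to additive approximations. We know of no earlier lower bound above $D+\sqrt n$ for approximating MDBS.

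**Result #1: A Polynomial Gap.** Our first bound trades the additive error against the running time.

**Theorem 1.** *Let $D\ge n^{1/4}$ and $\kappa\ge1$ satisfy $\kappa D^{3/2}\le n/\log^4 n$. Every MDBS algorithm with additive error $\kappa$ needs*
$$\tilde\Omega\big((n/\kappa)^{2/13}D^{10/13}\big)$$
*rounds on $n$-node networks of diameter at most $D$.*

For $D=\sqrt n$ and polylogarithmic $\kappa$, this is $\tilde\Omega(n^{7/13})$. The gap survives much larger errors.

**Corollary 2.** *Fix $0<\delta\le 1/2$. Every MDBS algorithm that guarantees degree $d+d^{1/2-\delta}$ needs $\tilde\Omega(n^{1/2+\delta/13})$ rounds on networks of diameter $O(\sqrt n)$.*

**Result #2: Larger Diameters.** Theorem 1 exceeds $D+\sqrt n$ only when $D$ lies between $n^{9/20}$ and $n^{2/3}$. A recursive version of the construction removes the upper limit.

**Theorem 3.** *For every constant $\gamma\in(9/20,1)$ there is $\eta>0$ such that every MDBS algorithm with additive error $n^\eta$ needs $\Omega\big(n^\eta(n^\gamma+\sqrt n)\big)$ rounds on networks of diameter at most $n^\gamma$.*

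**Techniques.** We reduce from pointer chasing. The layout of our network follows [5, 15]. The use of round-limited pointer chasing in CONGEST is due to Nanongkai, Das Sarma and Pandurangan [13].

The difficulty is that an additive error lets every node absorb some load. A pointer must therefore be carried by many units of load, and each unit needs its own long path through the network. If each pointer value has its own paths, the network is so large that the bound does not exceed $\sqrt n$.

We instead represent a pointer by a *set* of nodes, taken from a family with small intersections, as in the designs of Nisan and Wigderson [14]. There are then far more pointer values than long paths. Decoding a set requires adding and scaling loads. We do this with a three-vertex gadget that exchanges one unit of load for two, in the spirit of Itai's encoding of linear programs by flows [10].

Assadi, Chen and Khanna [1] also embed a large pointer-chasing instance in an optimization problem. Their weights grow exponentially with the number of steps. In our encoding, the load that carries the pointer loses only a constant factor over all the steps together.

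## 2 The Reduction

The goal of this section is the following gap statement, from which all three results follow.

**Proposition 4.** *For every integer $t\ge1$ there is a constant $C$ with the following property. Let $k\ge C$ and $r$ be powers of two, let $q$ be a prime, and let $\ell\ge 8$ and $\kappa\ge1$ be integers. Put $I=r^tq$, and suppose that*
$$k\le r\le q,\qquad I\ge Ck^3\ell\log n,\qquad n\ge C\kappa\,(k^3Ir+k^{t+3}q\ell)\log^2 n.\tag{1}$$
*Then there is a threshold $b=O(\kappa kr\log k)$ such that distinguishing $d\le b$ from $d>b+\kappa$ takes more than $(k/4-1)\ell$ rounds on biconnected $n$-node networks of diameter at most $4\ell$.*

Throughout, hidden constants may depend on $t$. Section 2.1 introduces pointer chasing and an abstract load balancing problem. Sections 2.2 and 2.3 reduce the first to the second. Section 2.4 turns the result into a network, and Section 2.5 simulates a distributed algorithm on it.

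### 2.1 Preliminaries

**Pointer chasing.** Alice holds $f_A:[I]\to[I]$ and Bob holds $f_B:[I]\to[I]$. Let $f_i=f_A$ for odd $i$ and $f_i=f_B$ for even $i$. Put $p_0=1$ and $p_i=f_i(p_{i-1})$. The players must determine the parity of $p_k$.

**Theorem 5 (Yehudayoff [16]).** *A public-coin protocol that determines the parity of $p_k$ with error at most $1/3$, using at most $k-1$ messages, communicates at least $\Omega(I/k)-k\log I$ bits.*

**Token systems.** A *token system* consists of a set of *hubs*, an integer *initial excess* $e(h)$ for each hub, and a list of *items*. An item has one or more *options*, each a set of hubs, and one option is its *default*. There are three kinds of items.

- A *move* $h\to L$, where $L$ is a possibly empty set of hubs, has default $\{h\}$. It has one further option $\{h'\}$ for each $h'\in L$. If $L=\{h'\}$, we write $h\to h'$.
- A *split* $h\to(a,a')$ has default $\{h\}$ and the further option $\{a,a'\}$.
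- A *merge* $(a,a')\to h$ has default $\{a,a'\}$ and the further option $\{h\}$.

In a split or merge the three hubs are distinct, and $a$ is called the *lead*.

A *selection* chooses one option for each item. The excess of a hub $h$ under a selection is
$$\mathrm{ex}(h)=e(h)+\#\{\text{chosen options containing }h\}-\#\{\text{default options containing }h\}.$$
We think of excess as tokens. *Firing* an item means choosing a non-default option. This takes one token from each hub on the left of the arrow and puts one on each hub of the chosen option.

**Lemma 6.** *Let $y$ be a nonzero, nonnegative weighting of the hubs. Suppose that every option of every item has total weight at least that of the item's default. Then every selection has a hub of excess at least $\sum_h y(h)e(h)/\sum_h y(h)$.*

*Proof.* Firing an item does not decrease $\sum_h y(h)\,\mathrm{ex}(h)$. The maximum excess is at least the weighted average. ∎

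### 2.2 Encoding Pointers

For $0\le m\le t$, a *symbol of level $m$* is a tuple
$$\sigma=(x_1,\dots,x_m;\ \alpha_{m+1},\dots,\alpha_t;\ \beta)\in[k]^m\times[r]^{t-m}\times\mathbb F_q .$$
Its *position* is $(x_1,\dots,x_m)$. If $m<t$, it has $k$ *children*, one for each $x\in[k]$:
$$(x_1,\dots,x_m,x;\ \alpha_{m+2},\dots,\alpha_t;\ \beta+\alpha_{m+1}x).$$

There are $I$ symbols of level 0, and we identify them with the pointers $[I]$. Since $k\le r$, every level has at most $I$ symbols. A symbol is *active for* a pointer $p$ if it is $p$ or a descendant of $p$. Exactly one symbol at each position is active for $p$.

For $t=1$, pointers are lines and their children are $k$ points on them. This case suffices for Theorem 1.

**Lemma 7.** *Every symbol of positive level has exactly $r$ parents. A symbol that is not active for $p$ has at most one child that is active for $p$.*

*Proof.* To obtain a parent, choose the missing slope in $[r]$. This determines the parent's last coordinate.

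Suppose $\sigma$ has two active children. They are also children of the active symbol $\sigma'$ at the position of $\sigma$. So $\sigma$ and $\sigma'$ have the same $\alpha_{m+2},\dots,\alpha_t$, and their lines $\beta+\alpha_{m+1}x$ agree at two points. Since $k\le r\le q$, the lines have the same slope and intercept, and $\sigma=\sigma'$. ∎

### 2.3 The Token System

Set
$$A=4^{t+2}\,t\,(\kappa+2)\,k\log k,\qquad M=Ar,\qquad g=\log r,\qquad c=k/2-1 .$$
The system has $k$ *stages*, a *sink* hub, and $c-1$ *relay* hubs. Each stage $i$ has its own copies of the following hubs:

- a hub $\mathrm{in}(\sigma)$ for every symbol $\sigma$;
- a hub $\mathrm{budget}(\pi)$ for every position $\pi$ of level less than $t$;
- if $i<k$, a hub $\mathrm{out}(\sigma)$ for every symbol $\sigma$.

Stage $i$ also has the further hubs and items listed below. Every item appears in $M$ copies, except in part 6. Parts 4–6 are omitted when $i=k$.

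1. **Entry ladders.** For each symbol $\tau$ of level $t$, there are hubs $U_0,\dots,U_g$ and $U'_1,\dots,U'_g$, with $U_g=\mathrm{in}(\tau)$. For $j\in[g]$, the items are $U_{j-1}\to(U_j,U'_j)$ and $U'_j\to U_j$. They turn one token at $U_0$ into $r$ tokens at $\mathrm{in}(\tau)$.

2. **Collecting trees.** For each symbol $\sigma$ of level less than $t$, take a complete binary tree of new hubs with one leaf for each child of $\sigma$. Each inner node has a merge from its two tree children to itself. The root has a split into $(\mathrm{in}(\sigma),\mathrm{budget}(\pi))$, where $\pi$ is the position of $\sigma$. For each symbol $\tau$ of positive level, there is a move from $\mathrm{in}(\tau)$ to the set of its $r$ leaves in the trees of its parents.

3. **Links.** If $i<k$, each pointer $p$ has the move $\mathrm{in}(p)\to\mathrm{out}(f_i(p))$. If $i=k$, it has the move $\mathrm{in}(p)\to\mathrm{sink}$ when $f_k(p)$ is odd, and the move $\mathrm{in}(p)\to\emptyset$ otherwise.

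4. **Distributing trees.** For each symbol $\sigma$ of level less than $t$, take a complete binary tree with root $\mathrm{out}(\sigma)$ and one leaf for each child of $\sigma$. Its other nodes are new hubs. Each inner node has a split into its two tree children. The leaf for a child $\tau$ has a move to $\mathrm{out}(\tau)$.

5. **Exit ladders.** For each symbol $\tau$ of level $t$, there are hubs $V_0,\dots,V_g$ and $V'_1,\dots,V'_g$, with $V_g=\mathrm{out}(\tau)$. For $j\in[g]$, the items are $V_j\to V'_j$ and $(V'_j,V_j)\to V_{j-1}$. They turn $r$ tokens at $\mathrm{out}(\tau)$ into one token at $V_0$.

6. **Carriers.** For each symbol $\tau$ of level $t$, there are $A$ copies of a move out of its hub $V_0$. The targets are the hub $U_0$ of $\tau$ in stage $i+1$ and all the relays.

In stage 1, the hub $U_0$ of each level-$t$ symbol active for $p_0$ has initial excess $A$. Each budget hub and the sink have initial excess $-M$. All other hubs have initial excess 0. Only the targets of the links depend on the players' inputs.

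The ladders let us use only $A$ carriers per symbol while the rest of a stage works with $Ar$ tokens. The larger amount offsets the error absorbed in the $r$ collecting trees that each symbol touches.

**Lemma 8.** *If $p_k$ is odd, some selection leaves every hub with excess at most 0.*

*Proof.* Suppose that stage $i$ starts with $A$ tokens on the hub $U_0$ of each level-$t$ symbol active for $p_{i-1}$. This holds for $i=1$. The entry ladders turn them into $M$ tokens on $\mathrm{in}(\tau)$ for each such symbol $\tau$.

For $m=t-1,\dots,0$ and each active symbol $\sigma$ of level $m$, move the tokens of its children to the leaves of its collecting tree. Fire all $M$ copies of every merge of that tree and of the split at its root. This leaves $M$ tokens on $\mathrm{in}(\sigma)$. It also puts $M$ tokens on the budget hub at the position of $\sigma$, bringing its excess to 0. Eventually only $\mathrm{in}(p_{i-1})$ has positive excess, namely $M$.

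If $i=k$, the link moves these tokens to the sink, and we are done. Otherwise it moves them to $\mathrm{out}(p_i)$. The distributing trees put $M$ tokens on $\mathrm{out}(\tau)$ for each level-$t$ symbol $\tau$ active for $p_i$. The exit ladders reduce these to $A$ tokens each, and the carriers deliver them to stage $i+1$. No step uses more copies of an item than are available. ∎

**Lemma 9.** *If $p_k$ is even, every selection leaves some hub with excess greater than $\kappa+2$.*

*Proof.* We construct weights for Lemma 6. Let $\theta_i=(1-1/k)^{t(i-1)}$. In stage $i$, put
$$w_m=(k-1)^{t-m}\,\theta_i/r\qquad(0\le m\le t).$$
In parts 1 and 2, "active" refers to $p_{i-1}$. In parts 4 and 5, it refers to $p_i$. The weights are as follows.

- In the entry ladder of an active symbol, $U_j$ and $U'_j$ have weight $\theta_i/2^j$.
- For active $\sigma$ of level $m$, the hub $\mathrm{in}(\sigma)$ has weight $w_m$.
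- In every collecting tree, the leaf for $\tau$ has the weight of $\mathrm{in}(\tau)$. An inner node has the total weight of its two tree children.
- Every budget hub of level $m$ has weight $w_{m+1}$.
- For active $\sigma$ of level $m$, the hub $\mathrm{out}(\sigma)$ has weight $w_0/k^m$. In its distributing tree, each node has half the weight of its parent.
- In the exit ladder of an active symbol, $V_j$ and $V'_j$ have weight $\theta_{i+1}/2^j$.
- Every relay has weight 1. All remaining hubs have weight 0.

These assignments agree at the tops of the ladders, because $w_t=\theta_i/r$ and $w_0/k^t=\theta_{i+1}/r$.

*No firing decreases the weight.* The items of the ladders preserve weight. So do the merges of the collecting trees, the moves into their leaves, and the splits of the distributing trees. A move from a leaf of a distributing tree either preserves weight or starts at a hub of weight 0.

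Consider the split at the root of the collecting tree of a level-$m$ symbol $\sigma$. If $\sigma$ is active, the root has weight $kw_{m+1}=w_m+w_{m+1}$, which is the weight of the other option. If $\sigma$ is not active, Lemma 7 shows that the root has weight at most $w_{m+1}$. The budget hub alone has that weight.

The only link that starts at a hub of positive weight is that of $p_{i-1}$. For $i<k$ it ends at $\mathrm{out}(p_i)$, which has the same weight $w_0$. For $i=k$ it has no target, because $p_k$ is even. Finally, a carrier preserves weight or moves to a relay, and relays have weight $1\ge\theta_{i+1}$.

*The weighted initial excess is large.* In stage $i$, let $Z_{i,m}=k^mw_m$. The budget hubs of level $m$ have total weight $k^mw_{m+1}=Z_{i,m+1}-Z_{i,m}$. Moreover, $Z_{i,0}=k^t\theta_{i+1}/r$, which equals $Z_{i+1,t}$ for $i<k$. The total weight of all budget hubs therefore telescopes to $Z_{1,t}-Z_{k,0}$. Since $MZ_{1,t}=Ak^t$,
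$$\sum_h y(h)e(h)=Ak^t-M(Z_{1,t}-Z_{k,0})=Ak^t(1-1/k)^{tk}\ge 4^{-t}Ak^t .$$

*The total weight is small.* Note that $Z_{i,m}\le k^t/r$. Within one stage, the contributions are as follows.

- The ladders contribute at most $6k^t$.
- At each level, the hubs $\mathrm{in}$, $\mathrm{out}$ and $\mathrm{budget}$ contribute at most $3k^t$ together.
- Each symbol of positive level has $r$ leaves, and each collecting tree has $1+\log k$ layers of equal total weight. The collecting trees of level $m$ thus contribute $(1+\log k)\,rZ_{i,m+1}\le(1+\log k)k^t$.
- The distributing trees of each level contribute at most $(1+\log k)k^t$.

For $k\ge8$, a stage therefore has total weight at most $7tk^t\log k$. Including the relays, $\sum_h y(h)\le 8tk^{t+1}\log k$. Lemma 6 gives a hub of excess at least
$$\frac{A}{4^t\cdot 8tk\log k}=2(\kappa+2).\qquad∎$$

### 2.4 The Network

**Padding.** Let $\lambda(h)$ be the number of items whose default contains $h$, plus the number of splits and merges whose lead is $h$. Inspecting parts 1–6 shows that $\lambda(h)\le2M$, and that $\lambda(h)$ does not depend on the inputs. Add $3M+e(h)-\lambda(h)\ge0$ moves $h\to\emptyset$ at every hub $h$.

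Define the *load* of $h$ under a selection as the number of chosen options containing $h$, plus the number of splits and merges whose lead is $h$. After padding,
$$\mathrm{load}(h)=3M+\mathrm{ex}(h).\tag{2}$$

**The core.** There are $c+1$ cliques, called *sites* and numbered $0,\dots,c$.

- Site 0 contains the hubs of the odd stages.
- Site $c$ contains the hubs of the even stages and the sink.
- Each other site contains one relay.

Every site also contains three *ports* and the *anchors* introduced below. For $0\le j<c$, a path of length $\ell$ joins the second port of site $j$ to the first port of site $j+1$. A further path of length $\ell$, called a *spoke*, joins the third port of each site to a common center $z$.

**Gadgets.** Every item gets its own set of new vertices.

- *A move other than a carrier.* Add one vertex. Join it to every hub in the item's options and to a private anchor in the same site as these hubs.

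- *A split or merge with options $\{h\}$ and $\{a,a'\}$, where $a$ is the lead.* Add vertices $v_1,v_2,v_3$ and the edges
$$v_1v_2,\quad v_2v_3,\quad v_3a,\quad v_1h,\quad v_1a,\quad v_2a'.$$

- *A carrier.* Let $\Lambda=c\ell$. Add paths $u_0,\dots,u_\Lambda$ and $u'_0,\dots,u'_\Lambda$, and the edge $u_\Lambda u'_\Lambda$. Join $u_0$ and $u'_0$ to a private anchor in site 0. The carrier's default hub and its target hub in the next stage lie in sites 0 and $c$, in some order. Join $u_0$ to the one in site 0, and $u_\Lambda$ to the one in site $c$. For $0<j<c$, join $u_{j\ell}$ and $u'_{j\ell}$ to the relay of site $j$.

Call the resulting graph $G$.

**Lemma 10.**

(a) *For every selection, $G$ has a biconnected spanning subgraph in which each hub $h$ has degree $\mathrm{load}(h)+2$ and every other vertex has degree at most $k$.*

(b) *For every biconnected spanning subgraph $H$ of $G$, there is a selection with $\mathrm{load}(h)\le\deg_H(h)$ for every hub $h$.*

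*Proof.* (a) Take a Hamiltonian cycle in each site, all paths between sites, and all spokes. This graph is biconnected. Indeed, sites 0 and 1, their spokes, and the path between them contain a cycle through $z$. Everything else can be added as ears, one site at a time. Hubs have degree 2 so far.

Now add each gadget according to its chosen option.

- For a move other than a carrier, take the edges to the anchor and to the chosen hub.
- For a carrier, take the cycle through its anchor and one edge to the chosen hub.
- For a split or merge with chosen option $\{h\}$, take the path $a\,v_3v_2v_1h$.
- For a split or merge with chosen option $\{a,a'\}$, take the path $a\,v_3v_2a'$ and then the path $a\,v_1v_2$.

In each case we add one or two ears with distinct endpoints, so the graph stays biconnected. The number of gadget edges at each hub equals its load. The center has degree $c+1\le k$, and every other non-hub vertex has degree at most 4.

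(b) The only neighbors of a move gadget, including a carrier, are its anchor and the hubs of its options. The anchor is not a cut vertex of $H$. So $H$ has an edge from the gadget to one of those hubs, and we choose that option.

In a split or merge gadget, $v_3$ has degree 2 in $G$, so $v_3a\in H$. This edge accounts for the lead. If $v_1h\in H$, choose $\{h\}$. Otherwise $v_1a\in H$, because $v_1$ has degree at least 2. Also $v_2a'\in H$, because $a$ does not separate the gadget from the rest of $H$. In this case choose $\{a,a'\}$. Each unit of load is now charged to a different edge of $H$ at that hub. ∎

Part (a) shows that $G$ is biconnected for all inputs. Put $b=3M+2$. Lemmas 8, 9 and 10, together with (2), give
$$p_k\text{ odd}\ \Rightarrow\ d\le b,\qquad\qquad p_k\text{ even}\ \Rightarrow\ d>b+\kappa.\tag{3}$$

**Size and diameter.** A stage has $O(I(k+\log n))=O(Ik\log n)$ hubs. Apart from the carriers, each hub accounts for $O(M)$ gadget vertices and anchors. Since $M=O(\kappa kr\log k)$, this gives $O(\kappa k^3Ir\log^2n)$ vertices over all stages.

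There are fewer than $k\cdot k^tq\cdot A$ carriers, each with $O(k\ell)$ vertices. They contribute $O(\kappa k^{t+3}q\ell\log n)$ vertices. The relays and the rest of the core are of smaller order. By (1), $G$ has at most $n$ vertices when $C$ is large. We enlarge the clique of site 0 to reach exactly $n$.

Every vertex is within $3\ell/2+4$ hops of $z$. The diameter is therefore at most $3\ell+8\le4\ell$.

### 2.5 The Simulation

The vertex set of $G$ does not depend on the inputs. Alice's input affects only edges among site 0 and its move gadgets. Bob's input affects only edges among site $c$ and its move gadgets.

Give a *coordinate* to every vertex other than $z$ and the inner vertices of the spokes. Site $j$ and its non-carrier gadgets have coordinate $j\ell$. The paths between sites have the intermediate coordinates in order. The carrier vertices $u_j$ and $u'_j$ have coordinate $j$. Coordinates of adjacent vertices differ by at most 1.

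Since $c$ is odd, no site has coordinate $\Lambda/2$. Call a message a *left message* if a port of coordinate less than $\Lambda/2$ sends it into its spoke. Define *right messages* symmetrically. Let $T=(k/4-1)\ell$, and note that $T<\Lambda/2$. Fix a distributed algorithm and its shared randomness.

**Lemma 11.** *Suppose Alice knows all right messages of the first $\rho$ rounds. Then, for every $\rho'\le\min(T,\rho+\ell-1)$, she can compute the state after round $\rho'$ of every vertex with coordinate less than $\Lambda/2$. The symmetric statement holds for Bob.*

*Proof.* Alice runs the algorithm with an arbitrary function in place of $f_B$. In the first $\rho$ rounds, she replaces the right messages of her run by the true ones.

Suppose that the state of a vertex $v$ after round $\rho'$ differs between her run and the true run. Trace the difference backwards in time. This gives a walk that starts at coordinate $\Lambda$ before round 1 and ends at $v$. In each round it stays in place or crosses one edge, and it never follows a replaced message.

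Until the walk first reaches $z$, it can leave a spoke only where it entered. So during this period its coordinate after round $j$, when defined, is at least $\Lambda-j>\Lambda/2$. If $v$ has coordinate less than $\Lambda/2$, the walk must therefore reach $z$.

Consider the last time the walk enters a spoke before it first reaches $z$. It does so along a right message, and that message was not replaced. Hence this happens after round $\rho$. The spoke has $\ell$ edges, so the walk reaches $z$ no earlier than round $\rho+\ell$. Thus $\rho'\ge\rho+\ell$. ∎

*Proof of Proposition 4.* Suppose that an algorithm distinguishes $d\le b$ from $d>b+\kappa$ in $T$ rounds, with every node learning the answer.

By Lemma 11, if Alice knows the right messages through round $\rho$, she can compute the left messages through round $\min(T,\rho+\ell)$. Bob can do the same with the sides exchanged. Starting from $\rho=0$, the players exchange these messages $k/4-1$ times. Alice can then compute the output of a node in site 0, and she announces it. By (3), this is the parity of $p_k$ with probability at least $2/3$.

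The protocol uses fewer than $k/2$ messages. There are $k/2$ spokes, so it communicates $O(kT\log n)=O(k^2\ell\log n)$ bits. Theorem 5 requires $\Omega(I/k)-k\log I$ bits. Since $Ck^3\ell\log n\le I\le n$, this is a contradiction when $C$ is large. ∎

## 3 Choosing the Parameters

An algorithm with additive error $\kappa$ solves the gap problem of Proposition 4. The nodes run it, find the maximum degree of its output by flooding for $4\ell$ rounds, and compare that degree with $b+\kappa$. For large $k$, the algorithm therefore needs $\Omega(k\ell)$ rounds. It remains to satisfy (1). We may assume that $\kappa$ is an integer.

*Proof of Theorem 1.* Take $t=1$ and $\ell=\lfloor D/4\rfloor$. For a sufficiently small constant $\epsilon>0$, let $k$ be the largest power of two that is at most
$$\epsilon\left(\frac{n}{\kappa\,\ell^{3/2}\log^3 n}\right)^{2/13}.$$
The hypotheses imply that $k\to\infty$ and $k\le\ell$.

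Let $r$ be a power of two in $[\sqrt{k\ell},\,2\sqrt{k\ell}]$. Let $q$ be a prime in $[X,2X]$, where $X=\lceil Ck^3\ell\log n/r\rceil$. Then $k\le r\le q$, and $I=rq$ satisfies $Ck^3\ell\log n\le I=O(k^3\ell\log n)$. Both $k^3Ir$ and $k^4q\ell$ are $O(k^{13/2}\ell^{3/2}\log n)$, so (1) holds. The resulting bound is
$$\Omega(k\ell)=\tilde\Omega\big((n/\kappa)^{2/13}D^{10/13}\big).\qquad∎$$

*Proof of Corollary 2.* Use the same parameters with $D=\sqrt n$ and $\kappa=\lceil n^{1/4-\delta/2}\rceil$. Then $k=\tilde\Theta(n^{\delta/13})$, and
$$b=O(\kappa k^{3/2}\ell^{1/2}\log n)=\tilde O(n^{1/2-5\delta/13}).$$
Thus $b\le\sqrt n$ for large $n$. If $d\le b$, then $d^{1/2-\delta}\le\kappa$, and the algorithm returns degree at most $b+\kappa$. So it solves the gap problem, and needs $\Omega(k\ell)=\tilde\Omega(n^{1/2+\delta/13})$ rounds. ∎

*Proof of Theorem 3.* For $\gamma\le1/2$, Theorem 1 with $\kappa=n^\eta$ gives the exponent $(2-2\eta+10\gamma)/13$. Since $\gamma>9/20$, this exceeds $1/2+\eta$ for small $\eta$.

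For $\gamma>1/2$, choose $t\ge3$ with $\gamma(1+3/(t+1))<1$. Take $\ell=\lfloor n^\gamma/4\rfloor$, and let $k$ be the largest power of two that is at most $\ell^{1/(t+1)^2}$. Let $r$ be the least power of two with $r^{t+1}\ge Ck^3\ell\log n$, and let $q$ be a prime in $[r,2r]$. Then
$$k\le r\le q,\qquad Ck^3\ell\log n\le I=O(k^3\ell\log n),\qquad r=O(k\,\ell^{1/(t+1)}\log n).$$
Since $t\ge3$,
$$k^3Ir+k^{t+3}q\ell=O\big(k^{t+4}\ell^{1+1/(t+1)}\log^2n\big)=O\big(\ell^{1+3/(t+1)}\log^2 n\big).$$
So (1) holds with $\kappa=\lceil n^\eta\rceil$ for small $\eta$. If also $\eta\le\gamma/(t+1)^2$, the bound $\Omega(k\ell)$ is $\Omega(n^{\gamma+\eta})$. ∎

## 4 Discussion

Our lower bounds do not come from NP-hardness or from an integrality gap. The proof of Lemma 10(b) uses only constraints of the standard cut relaxation of biconnectivity, and Lemma 6 applies equally to fractional selections. When $p_k$ is even, the fractional optimum therefore also exceeds $b+\kappa$. Even estimating the value of the linear program within additive error $\kappa$ takes the stated number of rounds.

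The one ingredient that needs biconnectivity is the gadget for splits and merges. It lets many items exchange one unit of load for two at the same hubs, and this is what makes the graded weights of Lemma 9 possible. For spanning trees, the analysis of Fürer and Raghavachari [8] shows that a single unweighted set of vertices always certifies the optimum to within one. Our construction thus has no direct analogue for trees. Whether a spanning tree of degree $d+1$ can be found in $\tilde O(D+\sqrt n)$ rounds remains open, as does the complexity of additive MDBS approximation for diameters below $n^{9/20}$.
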